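\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Hall Plateaux in a Holographic Quantum Hall Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity tensor and the low temperature entropy of the D3-D5 holographic quantum Hall ferromagnet are studied without imposing translation invariance. We prove that, at any temperature where the neutral state is gapped and for sufficiently many D5 branes, the known homogeneous states with non-integer filling are not equilibrium states. A mixture of two neighbouring integer Hall states has lower free energy. We also show that a stationary brane configuration, however inhomogeneous, has exactly quantized conductivities if one gapped domain extends across the sample. Provided that no spontaneously modulated phase intervenes, an arbitrarily weak, slowly varying potential then produces a complete staircase of Hall plateaux with vanishing longitudinal conductivity. The mixture has no residual entropy.
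\end{abstract}

\end{frontmatter}

In a quantum Hall ferromagnet, interactions split a degenerate Landau level and open charge gaps at integer filling fractions \cite{Sondhi,Nomura}. Each gap is observed as a plateau, an interval of the filling fraction $\nu$ on which the Hall conductivity is constant and the longitudinal conductivity vanishes. A gap alone does not explain a plateau. The charge which is added as $\nu$ leaves an integer must also be immobile. At weak coupling this is usually attributed to the localization of single particle states. It is natural to ask what takes its place at strong coupling.

A solvable setting for this question is the system of $N$ D3 branes and $N_5\ll N$ probe D5 branes at large 't Hooft coupling $\lambda$ \cite{KS,KPS}. At charge density $\rho$, magnetic field $B>0$ and temperature $T$, its parameters are
\begin{equation}
\nu=\frac{2\pi\rho}{NB},\qquad f=\frac{2\pi N_5}{\sqrt\lambda},\qquad
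r_h=\sqrt{\frac{\pi\sqrt\lambda}{2B}}\;T .
\end{equation}
At $\nu=n$ the D5 branes can expand into $n$ D7 branes which close off above the horizon and describe a gapped Hall state. At other fillings a homogeneous solution must reach the horizon. Hutchinson, Kristjansen and Semenoff \cite{HKS} computed the conductivities of these solutions. For $0\le\nu\le1$ and large $f$ their result is
\begin{align}
\sigma_{xx}^{\rm hom}&=\frac{N}{2\pi}\,\frac{r_h^2}{1+r_h^4}\,\big|\nu-[\nu]\big| ,\nonumber\\
\sigma_{xy}^{\rm hom}&=\frac{N}{2\pi}\left(\nu-\frac{r_h^4}{1+r_h^4}\big(\nu-[\nu]\big)\right),
\label{old}
\end{align}
where $[\nu]$ is the integer nearest to $\nu$. In their range $r_h\le0.4$, the slope of $\sigma_{xy}$ is at most $2.5\%$ below the classical one. They left open whether this flattening can be enhanced, and whether inhomogeneous states play a role.

Other holographic models have quantized conductivities at isolated fillings, and transitions between such states \cite{DKS,BJLL,JJL1,MP}. Transport has also been computed for disordered and striped branes in conducting phases \cite{ILN,AAL,JJL2}. To our knowledge, a plateau of non-zero width in $\nu$ has not been derived in a probe brane model.

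In this paper we find such plateaux in the D3-D5 system. We work at any temperature where the ground state of the neutral D5 brane is gapped, meaning that every embedding which minimizes its free energy closes off above the horizon. This is known numerically to be so for $r_h<0.48$ \cite{Filev,Evans},\footnote{The transition is at $\tilde w_H=0.3435$ in the notation of reference \cite{Evans}, and $r_h=\sqrt2\,\tilde w_H$.} and our estimates will prove it for $r_h<0.004$. By a homogeneous state we mean any composite of D5, D7 and anti-D7 branes of the form used in \cite{KS,KPS,HKS}, with flux and charge shared among them in any way.

Our first result is thermodynamic. Let $E_n$ be the free energy density of the gapped state with filling $n$. A mixture of two such states, with $n\le\nu\le n+1$, has
\begin{equation}
F_{\rm mix}(\nu)=(n+1-\nu)\,E_n+(\nu-n)\,E_{n+1}.
\label{mix}
\end{equation}
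We shall prove that there is a constant $\Delta>0$, depending only on $r_h$, with the following property. For any $M$ and all sufficiently large $f$, every homogeneous state with $|\nu|\le M$ obeys
\begin{equation}
F\ \ge\ F_{\rm mix}(\nu)+\frac{\pi\Delta}{2}\,\big|\nu-[\nu]\big| .
\label{main}
\end{equation}
Thus the states underlying (\ref{old}) give way to phase separation on the whole interval between two integers.

Our second result concerns transport and holds for every $f$. Consider any stationary solution in an applied electric field $\vec E$. Let $C$ be a closed curve in the $(x,y)$ plane, or on a periodic cell, over which the branes close off smoothly with net D7 number $n$. Then the current across $C$ is
\begin{equation}
I_C=\frac{Nn}{2\pi}\oint_C\vec E\cdot d\vec x .
\label{loop}
\end{equation}
This is exact in the temperature, the electric field and the spatial gradients. Away from $C$ the branes may enter the horizon in an arbitrary way.

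A weak, slowly varying potential pins the minority component of the mixture in islands, and (\ref{loop}) applies in the connected majority component. For the square lattice potential used below, at large $f$ and for $|\nu|\le M$ other than a half-integer, we obtain
\begin{equation}
\sigma_{xx}=\sigma_{yy}=0,\qquad \sigma_{xy}=-\sigma_{yx}=\frac{N}{2\pi}\,[\nu] .
\label{stair}
\end{equation}
The plateaux are exactly flat and have unit width. In (\ref{old}) this would require $r_h\to\infty$, where the Hall states no longer exist. Here it occurs throughout the gapped range of temperatures.

The entropy changes as well. At large $f$ the homogeneous states retain the entropy density $\frac{\sqrt\lambda}{2}\frac{NB}{2\pi}|\nu-[\nu]|$ at $T=0$ \cite{HKS}. That of the mixture vanishes as $T^3$.

Equations (\ref{main}) and (\ref{loop}) are proved within the probe approximation. Equation (\ref{stair}) uses two further inputs. One is local equilibrium in a potential whose wavelength is taken large. The other is that no spontaneously modulated phase lies below the gapped states and their mixtures. We do not prove the latter. It replaces the assumption in \cite{HKS} that the stable state is homogeneous, which (\ref{main}) rules out.

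Several of the ideas have precedents. The cost of horizon charge is that of a spike of strings \cite{Kobayashi}, and mixtures of embeddings have been discussed for the D3-D7 system \cite{MMMT}. The Hall conductivity of a homogeneous gapped brane was related to the five-form flux that it captures in \cite{FLRT,BJLL}. Equation (\ref{loop}) extends this to inhomogeneous branes, in the spirit of Laughlin's argument \cite{Laughlin}. The percolation picture of plateaux is due to \cite{KL,Trugman}. Kim and Kivelson \cite{KK} showed that plateaux can survive the limit of vanishing disorder, in their case through a quasiparticle Wigner crystal.

We now turn to the derivations. We set $b=2\pi B/\sqrt\lambda$ to one and use the metric
\begin{align}
\frac{ds^2}{\sqrt\lambda\alpha'}={}&r^2(-h\,dt^2+dx^2+dy^2+dw^2)+\frac{dr^2}{r^2h}\nonumber\\
&+d\psi^2+\sin^2\psi\,d\Omega_2^2+\cos^2\psi\,d\tilde\Omega_2^2 ,
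\end{align}
with $h=1-r_h^4/r^4$. Free energy densities are measured in units of $2\lambda Nb^{3/2}/(2\pi)^4$ and the chemical potential $\mu$ in units of $\sqrt{\lambda b}/2\pi$. The grand potential is then $F-\pi\mu\nu$.

Each constituent of a homogeneous state has a flux $f_a>0$ and a filling $\nu_a$, with $\sum f_a=f$ and $\sum\nu_a=\nu$. It has $n_a=0$ if it is a stack of D5 branes, wrapping $S^2$. It has $n_a=\pm1$ if it is a D7 or anti-D7 brane, wrapping $S^2\times\tilde S^2$. Its embedding is a curve in the $(r,\psi)$ plane, and its Routhian \cite{KPS,HKS} gives the free energy as a weighted length,
\begin{align}
F_a&=\int{\cal L}\,dl,\qquad dl^2=dr^2+r^2h\,d\psi^2,\nonumber\\
{\cal L}&=\sqrt{f_a^2v^2+n_a^2u^2+(q_a+n_a\Theta)^2}\,,
\label{F}
\end{align}
where
\begin{align}
v&=2\sin^2\psi\,\sqrt{1+r^4},& u&=2v\cos^2\psi,\nonumber\\
\Theta&=2\psi-\tfrac12\sin4\psi,& q_a&=\pi(\nu_a-n_a).\nonumber
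\end{align}
The massless boundary condition is $\psi=\frac\pi2+O(r^{-2})$. We subtract $f_a\int_0^\infty2r^2dr$ from $F_a$, which shifts the total equally in all states. The quantity $q_a$ is the electric displacement at $\psi=0$. A curve can end on this axis only if $q_a=0$, and otherwise it must reach the horizon. Since $\Theta'=16\sin^2\psi\cos^2\psi\le8\sin\psi\cos\psi$, we have
\begin{equation}
0\le\Theta\le4\sin^2\psi=\frac{2v}{\sqrt{1+r^4}},\qquad 0\le\pi-\Theta\le4\cos^2\psi .
\label{theta}
\end{equation}

We begin with $q_a=0$ and define
\begin{equation}
v_\epsilon=\sqrt{v^2+\epsilon^2(u^2+\Theta^2)},\qquad g(\epsilon)=\min\int v_\epsilon\,dl ,
\end{equation}
where the curves end on the axis or on the horizon. The lowest free energy is then $f_a\,g(0)$ for a D5 stack and $f_a\,g(1/f_a)$ for a D7 brane. Being a minimum of concave functions of $\epsilon^2$, $g$ is concave in $\epsilon^2$. Hence
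\begin{equation}
\kappa(\epsilon)=\frac{g(\epsilon)-g(0)}{\epsilon^2}
\label{kappa}
\end{equation}
is positive and non-increasing. Using the neutral D5 embedding as a trial curve bounds it above by $\int dl\,(u^2+\Theta^2)/2v$, which converges at both ends. Therefore $\kappa(\epsilon)$ has a finite limit $\kappa>0$ as $\epsilon\to0$.

We shall often replace a curve by a monotone one. At each point, replace $r$ and $\psi$ by their smallest values on the part of the curve between that point and the AdS boundary. This preserves the boundary conditions and increases none of $r$, $\psi$ and $dl$. For $\epsilon\le1$ the weight $v_\epsilon$ increases with both $r$ and $\psi$. Indeed, with $X=\sin^2\psi$,
\[
\partial_X(v^2+\epsilon^2u^2)=8(1+r^4)X\left[1+4\epsilon^2(1-X)(1-2X)\right]\ge0 .
\]
Minimizing curves can therefore be taken monotone. Monotone curves have bounded length in any bounded region, so a minimizing sequence has a subsequence which converges to a minimizer, by lower semicontinuity of length.\footnote{Nothing is lost at large $r$. With $L=r\cos\psi$, the part of $v\,dl/dr$ which is quadratic in $L$ tends to $r^2L'^2-(rL^2)'$. This is positive up to a total derivative which vanishes at the AdS boundary.}

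The key step is to show that a layer above the horizon can be ignored at no gain in free energy. Let $G(\epsilon,r_1)$ be the minimum of $\int v_\epsilon\,dl$ over curves in $r\ge r_1$ which end either on the axis or anywhere on the line $r=r_1$. We claim that there are $r_1>r_h$ and $0<\epsilon_1\le1$ such that
\begin{equation}
G(\epsilon,r_1)=g(\epsilon)\qquad\text{for }0\le\epsilon\le\epsilon_1 ,
\label{layer}
\end{equation}
and such that the minimizing curves close off above $r_1$. Truncating curves shows that $G\le g$. Equality follows if the minimizer for $G$ meets the axis, since it is then admissible for $g$.

Suppose instead that a monotone minimizer has $\psi>0$ for all $r>r_1$. Let $A(r)>0$ be the weighted length of its part below $r$. That part could be replaced by an arc to the axis at constant $r$. By (\ref{theta}), $v_\epsilon\le\beta v$ with $\beta=\sqrt{1+8\epsilon^2}$. Also $\int_0^\psi2\sin^2\psi'\,d\psi'\le\frac\pi2\sin^3\psi$, as one sees by substituting $\sin\psi'=t\sin\psi$. Minimality, together with $dl\ge dr$, therefore gives
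\[
A\le\frac{\pi\beta}{2}\,r\sqrt{1+r^4}\,\sin^3\psi,\qquad A'\ge2\sqrt{1+r^4}\,\sin^2\psi .
\]
We proceed as in the density estimate for minimal surfaces. Eliminating $\psi$ gives $(A^{1/3})'\ge\frac23\,(2/\pi\beta r)^{2/3}$. Integrating from $r_1$ and using the first inequality again, we find
\begin{equation}
\sin\psi(r)\ \ge\ \frac{4}{\pi\beta}\,\frac{1-(r_1/r)^{1/3}}{(1+r^4)^{1/6}} .
\label{growth}
\end{equation}

If the claim were false, there would be a sequence of such curves with $r_1\to r_h$ and $\epsilon\to0$. Each has $\int v\,dl\le g(\epsilon)$, and $g(\epsilon)\to g(0)$. Extended radially to the horizon, they form a minimizing sequence for the neutral D5 brane. Its limit is a ground state which obeys (\ref{growth}) with $r_1=r_h$, and so does not close off above the horizon. This contradicts our condition on the temperature and proves (\ref{layer}).

At low temperature no such input is needed. For $r_1=0.004$, $\epsilon\le1/25$ and $r=1/2$, the right hand side of (\ref{growth}) exceeds one. This proves both (\ref{layer}) and the existence of the neutral gap for all $r_h<0.004$.

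We can now bound the free energy of each kind of constituent. Put $\delta=r_1-r_h$. For a D5 stack with $q_a\neq0$ we use ${\cal L}\ge|q_a|$ below $r_1$ and ${\cal L}\ge f_av$ above it. Then (\ref{layer}) gives
\begin{equation}
F_a\ge f_a\,g(0)+\delta\,|q_a| .
\label{b5}
\end{equation}

Next consider a D7 brane with $q_a\ne0$ and $\epsilon=1/f_a\le\epsilon_1$. The anti-D7 brane follows by charge conjugation. We have two pointwise bounds,
\begin{align}
{\cal L}&\ge\sqrt{\frac{\Theta^2}{4\epsilon^2}+(q_a+\Theta)^2}\ \ge\ \frac{|q_a|}{\sqrt{1+4\epsilon^2}},\label{in}\\
{\cal L}&\ge f_av_\epsilon+\frac{q_a\Theta}{f_av_\epsilon}\ \ge\ f_av_\epsilon-\frac{2\epsilon|q_a|}{\sqrt{1+r^4}} .\label{out}
\end{align}
Both use (\ref{theta}), and the second also uses the convexity of ${\cal L}$ in $q_a$. The final expressions are non-decreasing in $r$ and $\psi$, so we may integrate them along the monotone replacement of the curve. On any monotone curve,
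\[
\int\frac{dl}{\sqrt{1+r^4}}\le\int_0^\infty\frac{dr}{\sqrt{1+r^4}}+\frac{\pi}{2\sqrt2}<3 .
\]
Applying (\ref{in}) below $r_1$, and (\ref{out}) with (\ref{layer}) above it, we obtain
\begin{equation}
F_a\ge f_a\,g(1/f_a)+\left(\frac{\delta}{\sqrt{1+4\epsilon^2}}-6\epsilon\right)|q_a| .
\label{b7}
\end{equation}
We fix $f_1\ge1/\epsilon_1$ so that the bracket is at least $\delta/2$ whenever $f_a\ge f_1$, and we call such D7 branes heavy. For $q_a=0$, (\ref{b5}) and (\ref{b7}) hold by the definition of $g$.

A composite could also contain light D7 branes, with $f_a<f_1$. We compare these with neutral D5 branes. If the curve ends on the axis, we continue it along the axis to the horizon at no cost. Since ${\cal L}$ increases with $r$, we can take $r$ to be monotone. Put $Q=q_a+\Theta$ and $k=\sqrt{f_1^2v^2+u^2}-f_1v$, so that ${\cal L}-f_av\ge k$ and $u\ge k$. Equation (\ref{layer}) at $\epsilon=0$ gives
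\begin{equation}
F_a-f_a\,g(0)\ge\int_{r<r_1}\!\!\sqrt{u^2+Q^2}\,dl+\int_{r\ge r_1}\!\!k\,dl .
\label{light}
\end{equation}
Let $r_2=r_h+\delta/2$, and note that $\pi\nu_a=Q+\pi-\Theta$. There are three cases.

(i) If $|\nu_a|\ge2$, then $|Q|\ge\pi|\nu_a|/2$ everywhere, and (\ref{light}) is at least $\pi\delta|\nu_a|/2$.

(ii) If $\psi\ge\pi/4$ throughout $r_2\le r\le r_1$, then $\pi-\Theta\le2u$ there. Hence $\pi|\nu_a|\le\sqrt5\sqrt{u^2+Q^2}$, and (\ref{light}) is at least $\pi\delta|\nu_a|/2\sqrt5$.

(iii) Otherwise $|\nu_a|<2$ and the curve crosses the band $\pi/4\le\psi\le\pi/3$ at $r\ge r_2$. In this band $v\ge1$ and $u\ge v/2$, so (\ref{light}) is at least
\[
c_0=\frac{\pi}{12}\,r_2\sqrt{h(r_2)}\left(\sqrt{f_1^2+\tfrac14}-f_1\right)\ \ge\ \frac{c_0|\nu_a|}{2}.
\]

In every case $F_a\ge f_a\,g(0)+\pi\Delta|\nu_a|$, where
\begin{equation}
\Delta=\min\left\{\frac{\delta}{2\sqrt5},\ \frac{c_0}{2\pi}\right\}.
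\end{equation}
We now define $E_m$ precisely as the lowest free energy of a composite of neutral D5 branes and heavy gapped D7 or anti-D7 branes with total filling $m$. It is infinite if there is no such composite. Adding the bounds for all constituents and using the triangle inequality, we find for every $f$ and every homogeneous state
\begin{equation}
F\ \ge\ \min_{m\in\mathbb Z}\big(E_m+\pi\Delta\,|\nu-m|\big).
\label{cone}
\end{equation}
The same bounds show that, for $|\mu|<\Delta$, only these gapped composites can minimize the grand potential. A light D7 brane with $\nu_a=0$ is excluded too, because $u$ does not vanish on the neutral embedding.

It remains to see that every integer occurs. By (\ref{kappa}), $E_m-fg(0)$ is the minimum of $\sum\kappa(1/f_a)/f_a$, summed over at least $|m|$ heavy branes with $\sum f_a\le f$. The Cauchy-Schwarz inequality bounds it below by $\kappa(1/f_1)\,m^2/f$. For $f\ge|m|f_1$, sharing the flux equally among $|m|$ branes bounds it above by $\kappa m^2/f$. In the optimal composite each term obeys this upper bound, so every $f_a$ tends to infinity with $f$, and $\kappa(1/f_a)\to\kappa$. Using Cauchy-Schwarz once more gives, at fixed $m$,
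\begin{equation}
E_m=f\,g(0)+\frac{\kappa m^2}{f}+o(1/f).
\end{equation}
The states $n$ and $n+1$ therefore have equal grand potentials at
\begin{equation}
\mu_n=\frac{E_{n+1}-E_n}{\pi}=\frac{(2n+1)\,\kappa}{\pi f}+o(1/f).
\end{equation}
For large $f$ we also have
\begin{equation}
E_m\ge E_n+\pi\mu_n(m-n)\qquad\text{for all }m ,
\label{support}
\end{equation}
with equality only at $m=n,n+1$. For $|m|$ larger than some $f$-independent number, this follows from the quadratic lower bound. For the remaining $m$, the difference of the two sides is $[\kappa(m-n)(m-n-1)+o(1)]/f$.

Inserting (\ref{support}) in (\ref{cone}) gives
\[
F\ge F_{\rm mix}(\nu)+\pi\big(\Delta-|\mu_n|\big)\,\big|\nu-[\nu]\big| .
\]
Since $\mu_n\to0$ at large $f$, this proves (\ref{main}). The physical reason is a separation of scales. Charge at the horizon costs an energy of order one, whereas charge dissolved in a D7 brane costs only order $1/f$.

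To realize the mixture we need a domain wall of finite tension, and a trial configuration suffices. Continue each gapped curve $(r(\tau),\psi(\tau))$ along the axis to the horizon. Deform it to $(1-\chi)\psi+\chi\pi/2$, where $\chi(x)$ rises smoothly from $0$ to $1$ over a finite interval. Keep the magnetic field uniform and the electric displacement along $\tau$, equal to $q_a+n_a\Theta$. This solves Gauss's law. With $V^2=(f_a^2v^2+n_a^2u^2)/(1+r^4)$, which is bounded, the Born-Infeld Hamiltonian density is
\[
\sqrt{{\cal L}^2\dot l^{\,2}+V^2r^2\dot r^2(\partial_x\psi)^2}\ \le\ {\cal L}\,\dot l+\tfrac12V\dot r\,(\partial_x\psi)^2 .
\]
The last term is integrable because $\partial_x\psi=O(r^{-2})$.

At $\chi=1$ the sphere $\tilde S^2$ has collapsed and ${\cal L}^2=f_a^2v^2+\pi^2\nu_a^2$. Every constituent is then a stack of D5 branes entering the horizon. Over a further finite interval of $x$ we change their charges and regroup them. We then reverse the deformation to arrive at the other gapped state. The resulting wall has finite energy per unit length. There is no Coulomb energy, because the U(1) symmetry is global. Domains of size $\ell$ therefore have free energy at most $F_{\rm mix}+O(1/\ell)$, which for large $\ell$ is below that of any homogeneous state at non-integer $\nu$.

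We now derive (\ref{loop}), without any symmetry ansatz. Let ${\cal F}$ be the worldvolume field strength and let ${\cal G}$ be the form dual to the derivative of the Born-Infeld Lagrangian with respect to ${\cal F}$. At the AdS boundary, the integral of ${\cal G}$ over the spheres is the dual of the U(1) current. The gauge field equations are
\begin{equation}
d{\cal G}=N\,\Omega\quad(\text{D5}),\qquad d{\cal G}=\frac{N}{2\pi}\,\Omega\wedge{\cal F}\quad(\text{D7}).
\label{maxwell}
\end{equation}
Here $\Omega=\omega+\omega'$ is the pull-back of the Ramond-Ramond five-form, $\omega$ is the volume form of $S^5$ normalized to one, and $\omega'$ is proportional to the volume form of $AdS_5$. The orientation is chosen so that a gapped D7 brane has $\rho=NB/2\pi$.

Let $\Sigma$ be the part of one brane which lies over $C$ at a fixed time. Because the brane closes off smoothly, the only boundary of $\Sigma$ is at infinity. Up to the orientation of $C$, the current across $C$ is the integral of $i_t{\cal G}$ over this boundary, where $i_t$ denotes contraction with $\partial_t$. In a stationary state $d\,i_t{\cal G}=-i_t\,d{\cal G}$. Stokes' theorem thus expresses the current as the integral over $\Sigma$ of $i_t$ acting on the right hand side of (\ref{maxwell}).

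All terms with $\omega'$ contain $dx\wedge dy$, which vanishes on $\Sigma$. Moreover $i_t\omega=0$. A D5 brane therefore contributes nothing, and a D7 brane contributes
\[
\frac{N}{2\pi}\int_\Sigma\omega\wedge i_t{\cal F}.
\]
The Bianchi identity and stationarity imply that $i_t{\cal F}$ is closed. Every loop in $\Sigma$ can be moved to the AdS boundary, so $i_t{\cal F}$ differs from its boundary value $\vec E\cdot d\vec x$ by an exact form $d\varphi$. The integral of $\omega\wedge d\varphi$ is a boundary term, and it vanishes because $\tilde S^2$ collapses there. Finally, over each point of $C$ the D7 brane runs from $\psi=0$ to $\psi=\pi/2$ and covers $S^5$ with degree $n_a$. This degree is unchanged by deformations. The integral is therefore $n_a\oint_C\vec E\cdot d\vec x$, and the sum over branes gives (\ref{loop}).

Suppose that the state has period $\ell$ in $x$ and $y$, and that one gapped domain contains loops winding once in each direction. The stationary current has no divergence, so the currents across these loops are $\ell$ times the components of its spatial average. Equation (\ref{loop}) becomes
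\begin{equation}
\langle J_i\rangle=\frac{Nn}{2\pi}\,\epsilon_{ij}E_j ,
\label{avg}
\end{equation}
whatever the average filling fraction may be.

To pin the mixture, we take the chemical potential to be $\bar\mu+U$ with
\begin{equation}
U=U_0\left(\cos\frac{2\pi x}{\ell}+\cos\frac{2\pi y}{\ell}\right),
\end{equation}
where $4U_0$ is smaller than the spacing of the $\mu_n$. It is here that we use the two further inputs stated above. For large $\ell$ at fixed $U_0$, walls and gradients contribute $O(1/\ell)$ to the free energy density. The local filling then minimizes $\int d^2x\,[F_{\rm mix}(\nu(\vec x))-\pi U\nu(\vec x)]$ at fixed total charge.

For $\nu=n+p$ with $0<p<1$, let $U_p$ be the level which $U$ exceeds on a fraction $p$ of the cell. The minimum has $\bar\mu=\mu_n-U_p$. It consists of the state $n+1$ where $U>U_p$ and the state $n$ elsewhere. If $p<1/2$, then $U_p>0$, while $U\le0$ on the lines $x=\pm\ell/2$ and $y=\pm\ell/2$. On these lines the local chemical potential lies strictly between $\mu_{n-1}$ and $\mu_n$, and the nearest wall is a distance of order $\ell$ away. The branes over them are gapped, with net D7 number $n$.

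We must also check that the islands stay at rest in an electric field. By periodicity each cell keeps its charge, so each island keeps its area $p\ell^2$. Measure $\vec E\cdot\vec x$ in the same units as $U$. In the cell $|x|,|y|\le\ell/2$, the island of lowest energy is the set where $U+\vec E\cdot\vec x>c$, with $c$ fixed by the area. In this cell $|\vec E\cdot\vec x|\le\eta\equiv|\vec E|\ell/\sqrt2$. Hence $c\ge U_p-\eta$, whereas $U+\vec E\cdot\vec x\le\eta$ on the edges of the cell. The island stays away from the edges as long as
\begin{equation}
\sqrt2\,|\vec E|\,\ell<|U_p| .
\label{pin}
\end{equation}
Its wall is an equipotential, so no force acts to move it. The state is stationary, and (\ref{avg}) applies with the edges of the cell as the two loops. For $p>1/2$ we exchange the roles of the two phases and centre the cell on a minimum of $U$. Then (\ref{avg}) holds with $n+1$ in place of $n$. This establishes (\ref{stair}).

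The long wavelength approximation has been used only to locate the domains. Corrections to their shapes do not affect (\ref{avg}). At finite $\ell$ the argument leaves out a window around each half-integer, which closes as $\ell\to\infty$. The steps are at half-integers because $U$ and $-U$ are related by a translation. For other potentials they move to the percolation threshold. The amplitude $U_0$ can be arbitrarily small if $\ell$ is large enough. There is no conflict with the boost argument for $\sigma_{xy}=N\nu/2\pi$, since the range (\ref{pin}) shrinks to zero with $U_0$.

The entropy of the mixture follows from (\ref{mix}). At low temperature we can keep $r_1=0.004$ fixed. The curves which contribute to $E_n$ close off above $r_1$, so $r_h$ enters (\ref{F}) only through $dl$. Since the curves are extrema,
\[
-\frac{\partial E_n}{\partial r_h}=2r_h^3\sum_a\int\frac{\cal L}{r^2}\left(\frac{d\psi}{dl}\right)^2dl .
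\]
The integrals stay finite as $r_h\to0$, so the entropy density is of order $T^3$. The residual entropy of the homogeneous states comes from the endpoint of (\ref{F}) at the horizon. In the mixture only the walls can touch the horizon, and their contribution is not extensive.

We have shown that at large $f$ the holographic quantum Hall ferromagnet lowers its free energy by separating into integer Hall states, and that weak pinning of this mixture gives exact plateaux. Our constants are far from optimal. We have not determined the smallest $f$ for which the separation is complete, nor whether it includes the values $f=1,2,10$ plotted in \cite{HKS}. This could be settled by taking the convex hull of the numerical free energies of \cite{KPS}. It would also be interesting to find the wall of least tension and its chiral modes, which should govern transport at the steps.

\end{document}
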